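\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\bP}{\overline\Phi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\Large Uniformly efficient simulation of tail probabilities\\ for sums of many dependent risks, and its limits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Let $\alpha=e^{-L}$ be the probability that a sum of $d$ dependent log-Gaussian risks exceeds a threshold. We construct an unbiased estimator of $\alpha$ whose cost is polynomial in $d$ and $L$ and whose relative second moment is at most $(dL)^{CL^{2/3}}$, with $C$ an absolute constant. Nothing is assumed about the means or the covariance matrix. Logarithmic efficiency therefore holds uniformly over all models, even when $d$ grows like $\exp(o(L^{1/3}))$. For comparable variances and thresholds above a power of $d$, a second estimator attains $L^{C\log d}$ for every correlation matrix. Both results cover all log-elliptical risks generated by normal variance mixtures. In the opposite direction, we show that approximating $\alpha$ within a factor of two is NP-hard, and that under the exponential time hypothesis the exponent $2/3$ cannot be lowered below $1/3$. Under the gap version of this hypothesis, uniform logarithmic efficiency is impossible for general log-elliptical risks.

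\smallskip
\noindent{\it Key words and phrases}: rare-event simulation; log-Gaussian distribution; log-elliptical distribution; high dimension; logarithmic efficiency; computational complexity.

\section{Introduction}

The right tail of a sum of dependent log-Gaussian risks is a central test problem of rare-event simulation, with uses in portfolio risk, insurance and wireless networks. Several estimators are known to be efficient when the threshold tends to infinity and the number of risks stays fixed. Such guarantees say little about a given large portfolio at a given threshold, and Botev et al.\ (2019) show numerically that asymptotically efficient estimators can fail there badly. This paper asks what can be guaranteed for all portfolios at once.

Let $N$ be a standard Gaussian vector in $\R^d$, $d\ge2$, and let $W>0$ be independent of $N$. For $\mu_i\in\R$ and vectors $a_i\in\R^d$, not all zero, put
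\begin{equation}\label{model}
S=\sum_{i=1}^d e^{Y_i},\qquad Y_i=\mu_i+W\,a_i\cdot N,\qquad \alpha=\PP(S>u).
\end{equation}
The matrix $\Sigma=(a_i\cdot a_j)$ may be singular, and we write $\sigma_i=|a_i|$. The case $W\equiv1$ is the log-Gaussian one. General $W$ gives the normal variance mixtures, such as the Student and Laplace laws. Apart from an atom at the centre, these are exactly the elliptical families that exist in every dimension; see Cambanis et al.\ (1981). Throughout,
\[
L=\log(1/\alpha),\qquad \ell=\log d,
\]
and we assume $L\ge2$, since otherwise the event is not rare.

If $Z$ is an unbiased estimator of $\alpha$, a fixed relative accuracy is reached with $O(\E Z^2/\alpha^2)$ replications. For crude Monte Carlo this ratio is $e^L$. Logarithmic efficiency means that it is $e^{o(L)}$, and bounded relative error means that it is $O(1)$. We bound it in terms of $d$ and $L$ alone, so all parameters may vary with $u$ in any way. Three levels of difficulty emerge; the negative statements rest on the standard complexity hypotheses recalled in Section 5.
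\begin{itemize}
\item[i)] For log-Gaussian risks with variances bounded above and below, the cost is quasi-polynomial, namely $(dL)^{O(\log d)}$, for every correlation matrix and threshold. It is not polynomial, even for standard log-normal margins.
\item[ii)] For the whole class \eqref{model}, the cost is at most $(dL)^{O(L^{2/3})}$. In the worst case it is at least $\exp(L^{1/3-o(1)})$, already for $W\equiv1$ and $d$ polynomial in $L$.
\item[iii)] For log-elliptical risks with an arbitrary radius, the worst-case cost is at least $e^{cL}$.
\end{itemize}

The paper is arranged as follows. Section 2 reviews earlier work. Sections 3 and 4 present the two estimators, and Section 5 states the lower bounds. Section 6 contains the proofs, which use the Gaussian inequalities collected in the Appendix.

\section{Known estimators}

Asmussen and Kroese (2006) treat independent risks by splitting the event according to the largest summand. For correlated log-Gaussian risks, Asmussen et al.\ (2011) obtain logarithmic efficiency by inflating the covariance matrix, and vanishing relative error by treating separately the event that the maximum exceeds $u$. Blanchet and Rojas-Nandayapa (2011) prove logarithmic efficiency for a wide class of log-elliptical risks.

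Our starting point is Kortschak and Hashorva (2013). Their modified Asmussen--Kroese estimator has vanishing relative error for log-Gaussian risks, and their modified Rojas-Nandayapa estimator has a slowly growing relative error for a class of radii in the Gumbel max-domain of attraction. They let the correlations depend on $u$, subject to a limit on how fast these approach one. In all these papers $d$ is fixed and $u\to\infty$, and the same is true of the right-tail analysis of Botev et al.\ (2019).

Some results allow growing dimension. For the \emph{maximum} of $d$ Gaussian variables, a mixture of conditional laws has relative second moment at most $d$; see Adler et al.\ (2012). Liu and Xu (2014a,b) treat exponential integrals of a fixed smooth or H\"older continuous Gaussian field. Wang et al.\ (2026) prove non-asymptotic bounds, with explicit dependence on the dimension, for Gaussian events with a unique non-degenerate most likely point, which must be computed beforehand; see also Li et al.\ (2026). In our problem the most likely points can be numerous, degenerate and hard to find. We know of no earlier bound of the form $e^{o(L)}$ that covers all covariance matrices when $d$ grows as an arbitrary power of $L$, and of no earlier complexity lower bound for this problem.

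We borrow several devices. Both estimators are defensive mixtures in the sense of Hesterberg (1995). The first uses auxiliary variables with a backward kernel, as in Del Moral et al.\ (2006). Its analysis adapts the logarithmic regret of the follow-the-leader rule on a ball; see Huang et al.\ (2017). The second iterates the Asmussen--Kroese decomposition in the manner of orthogonal matching pursuit (Pati et al.\ (1993)), and then applies the quadratic exponential twisting of Glasserman et al.\ (2000). Reducing {\sc Max-Cut} to a continuous problem by forcing optimal vectors towards sign vectors is familiar from work on matrix norms, e.g.\ Bhaskara and Vijayaraghavan (2011).

\section{A follow-the-leader estimator}

We first fix conventions common to both estimators. Let $\varphi$ and $\bP$ be the standard Gaussian density and tail function, and let $g(t)=1/(\pi(1+t^2))$. Write $\hat x=x/|x|$ and $\hat0=0$. Put
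\[
c_i=e^{\mu_i}/u,\qquad f(x)=\sum_{i=1}^d c_ie^{a_i\cdot x},\qquad E=\{x:f(x)>1\},
\]
so that $\alpha=\PP(WN\in E)$. By the quantile transform we may take $W=\omega(N_0)$, where $N_0$ is standard Gaussian and $\omega$ is positive and non-decreasing. In Sections 3 and 4, cost means the number of real arithmetic operations, comparisons, evaluations of $\exp$, $\log$, square roots and $\omega$, and uniform or Gaussian draws.

Let $\rho_0$ be the first of the numbers $1,2,4,\ldots$ for which one of the $2d$ points of norm $\rho_0\omega(\rho_0)$ on the coordinate axes lies in $E$. Set $\Lambda=4\rho_0^2$. By Lemma \ref{mix} below, $L\le\Lambda\le Cd(d+L)$. The estimators need no other information about $L$.

We describe them for $W\equiv1$. For general $W$, draw $t$ with density $g$, run the estimator with the same $\Lambda$ and with $a_i$ replaced by $\omega(t)a_i$, and multiply the result by $\varphi(t)/g(t)$.

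The first estimator builds its mean shift by a reinforced random walk. Let
\[
p_i(x)=c_ie^{a_i\cdot x}/f(x)
\]
be the share of risk $i$ in the sum, and put $n=2\Lambda$. Under the reference law $P$, the vector $x$ is standard Gaussian and, given $x$, the indices $I_1,\ldots,I_n$ are independent with law $p(x)$. Write $s_r=a_{I_1}+\cdots+a_{I_r}$, with $s_0=0$. Let $\Pi$ be the set of all $\varpi=(\rho,h,k,j)$ with $\rho\ge0$, $\rho^2\in\{0,\ldots,n\}$, and integers $0\le h\le k\le n$, $1\le j\le d$. For $\varpi\in\Pi$ define a law $Q_\varpi$ by the following steps.
\begin{itemize}
\item[A.] For $r=1,\ldots,k$, draw $I_r$ uniformly if $r\le h$, and from $p(\rho\hat s_{r-1})$ if $r>h$.
\item[B.] Draw $x$ from $\mathcal N(m,I)$, where $m=s_k+(\rho-|s_k|)_+\,\hat a_j$.
\item[C.] Draw $I_{k+1},\ldots,I_n$ independently from $p(x)$.
\end{itemize}
Its density with respect to $P$ is
\begin{equation}\label{Dpi}
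D_\varpi=e^{m\cdot x-|m|^2/2}\prod_{r\le h}\frac1{d\,p_{I_r}(x)}\prod_{h<r\le k}\frac{p_{I_r}(\rho\hat s_{r-1})}{p_{I_r}(x)}.
\end{equation}
Choose an element of $\Pi$ uniformly, sample from the corresponding law, and return
\[
Z_{FL}=\frac{|\Pi|\;\I_{\{x\in E\}}}{\sum_{\varpi\in\Pi}D_\varpi}.
\]

\begin{theo}\label{thFL}
The estimator $Z_{FL}$ is unbiased, and its cost is polynomial in $d$ and $L$. For every $K\ge1$ there is $C=C(K)$ such that, if $\max_i\sigma_i\le K\min_i\sigma_i$ and $u\ge d^C\max_ie^{\mu_i}$, then
\[
\E Z_{FL}^2\le L^{C\log d}\,\alpha^2
\]
for every correlation matrix and every distribution of $W$.
\end{theo}

\begin{korr}\label{corFL}
If $W\equiv1$ and $1/K\le\sigma_i\le K$ for all $i$, then $\E Z_{FL}^2\le(dL)^{C(K)\log d}\alpha^2$ with no restriction on $u$.
\end{korr}

\begin{remark}
a) The correlations may approach one at any speed, and the common scale of the $\sigma_i$ is arbitrary.\\
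b) The restriction on $u$ in Theorem \ref{thFL} cannot simply be dropped, for this or any other estimator; see Theorem \ref{thLB} b).
\end{remark}

\section{An iterated stratification estimator}

Our main result needs no assumption on the parameters. Its estimator conditions on unusually large projections of $N$, one after another, until none is left. The remaining part of the sum is then close to a quadratic form, for which exponential twisting is explicit.

A \emph{state} is a subspace $V\subset\R^d$ together with a point $y\in V$. In a given state let $b_i$ be the projection of $a_i$ on $V^\perp$, and let $w_i=c_i\exp(a_i\cdot y+|b_i|^2/2)$. For $k\le d$ put $J_k=\{i:|b_i|\le|b_k|\}$ and
\begin{equation}\label{vBD}
v_k=\sum_{i\in J_k}w_ib_i,\qquad B_k=\sum_{i\in J_k}w_ib_ib_i^\top,\qquad \Delta_k=1-\sum_{i\in J_k}w_i.
\end{equation}
The \emph{directions} $e_1,\ldots,e_{2d}\in V^\perp$ of the state are $\hat b_1,\ldots,\hat b_d,\hat v_1,\ldots,\hat v_d$. For $e_k\ne0$ and $t\in\R$, the \emph{move} $(k,t)$ leads to the state $(V+\R e_k,\,y+te_k)$.

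The \emph{proposal} of the state is the uniform mixture of the $d(2\Lambda+1)$ Gaussian laws on $V^\perp$
\[
\mathcal N\bigl(0,(I-mB_k/\Delta_k)^{-1}\bigr),\qquad k=1,\ldots,d,\quad m=0,\ldots,2\Lambda.
\]
A component is replaced by $\mathcal N(0,I)$ if $\Delta_k\le0$ or if $I-mB_k/\Delta_k$ is not positive definite. Let $D$ be the density of the proposal with respect to the standard Gaussian law on $V^\perp$.

Every $x\in\R^d$ receives a \emph{label}. Start in the state $(\{0\},0)$ and put
\[
\tau_j=j^{1/4}+6\sqrt\ell,\qquad j\ge0.
\]
After $j$ moves, stop if $|e_k\cdot x|\le\tau_j$ for all current directions. Otherwise let $k_{j+1}$ be the least index violating this, and make the move $(k_{j+1},e_{k_{j+1}}\cdot x)$. The procedure stops after some number $j\le d$ of moves, and the label is $(k_1,\ldots,k_j)$. The estimator is computed as follows.
\begin{itemize}
\item[A.] Draw $j$ uniformly from $\{0,\ldots,d\}$. Independently draw $k_1,\ldots,k_j$ uniformly from $\{1,\ldots,2d\}$ and $t_1,\ldots,t_j$ with density $g$.
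\item[B.] From $(\{0\},0)$ make the moves $(k_1,t_1),\ldots,(k_j,t_j)$, returning $0$ if a chosen direction vanishes. In the final state $(V,y)$, draw $z$ from the proposal and put $x=y+z$.
\item[C.] Return
\[
Z_{ST}=\I_{\{x\in E,\ x\text{ has label }(k_1,\ldots,k_j)\}}\;\frac{(d+1)(2d)^j}{D(z)}\prod_{r=1}^j\frac{\varphi(t_r)}{g(t_r)}.
\]
\end{itemize}

\begin{theo}\label{thST}
The estimator $Z_{ST}$ is unbiased, and its cost is polynomial in $d$ and $L$. There is an absolute constant $C$ such that, for all $d,\mu,\Sigma,u$ and every distribution of $W$,
\[
\E Z_{ST}^2\le(dL)^{CL^{2/3}}\alpha^2.
\]
\end{theo}

\begin{remark}
a) By Young's inequality, $\E Z_{ST}^2\le\exp\bigl(C\delta^{-2}\log^3(d/\delta)\bigr)\alpha^{2-\delta}$ for all $\delta\in(0,1)$. The estimator is logarithmically efficient along every sequence of models with $\log d=o(L^{1/3})$, whether the event is rare because of a high threshold, small volatilities or diversification.\\
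b) For a fixed non-singular log-Gaussian model and $u\to\infty$, the estimators with vanishing relative error in Section 2 remain better than ours. The gain here is uniformity. Our constants are large, and we make no claim about numerical performance.
\end{remark}

\section{Hard examples}

A \emph{factor-two algorithm} is a randomised Turing machine which, given rational $\mu,\Sigma,u$, returns a number in $[\alpha/2,2\alpha]$ with probability at least $2/3$. Running times are understood up to a factor polynomial in the length of the input. Any unbiased estimator that can be run in finite precision yields such an algorithm by averaging $12\,\E Z^2/\alpha^2$ or more replications.

We use two standard hypotheses, both for randomised algorithms. The exponential time hypothesis (ETH) states that, for some $c>0$, satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $O(2^{cm})$; see Impagliazzo et al.\ (2001). Gap-ETH states the same for distinguishing satisfiable formulas from those in which every assignment violates some fixed fraction of the clauses; see Dinur (2016) and Manurangsi and Raghavendra (2017).

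\begin{theo}\label{thLB}
Let $\ve\in(0,1/3)$ and $C>0$ be arbitrary.
\begin{itemize}
\item[a)] For log-Gaussian risks, no factor-two algorithm runs in time polynomial in $d$ and $L$, unless $\mathrm{NP}\subset\mathrm{BPP}$. Under ETH none runs in time $\exp\bigl((\log d)^C+L^{1/3-\ve}\bigr)$.
\item[b)] Under ETH none runs in time $L^{C\log d}\exp\bigl((\log d)^{4/3-\ve}\bigr)$, even if all $Y_i$ are standard Gaussian and all eigenvalues of $\Sigma$ are at least $1/2$.
\item[c)] Consider instead log-elliptical risks with constant radius: $Y=\mu+AU$, where $AA^\top=\Sigma$ and $U$ is uniform on the unit sphere of $\R^{\operatorname{rank}\Sigma}$. Under Gap-ETH there is $c>0$ such that no factor-two algorithm runs in time $\exp\bigl((\log d)^C\bigr)\alpha^{-c}$.
\end{itemize}
\end{theo}

\begin{remark}
Parts a) and b) rule out bounded relative error at polynomial cost in high dimension. Part c) shows that Theorem \ref{thST} does not extend to all radial distributions. We do not determine the exact exponents, which lie in $[1/3,2/3]$ for $L$ in a) and in $[4/3,2]$ for $\log d$ in b).
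\end{remark}

\section{Proofs}

The letters $c,C$ denote positive constants that may change from line to line. We write $\beta=\PP(N\in E)$, and we often use the Mills ratio bound $\varphi(t)\le(1+t)\bP(t)$, $t\ge0$. Two lemmas serve both estimators.

\begin{lem}\label{half}
For a state $(V,y)$ let $\beta(y)=\PP(y+z\in E)$, where $z$ is standard Gaussian on $V^\perp$. Then $\bP(|y|)\beta(y)\le\beta$. In particular, if $R>0$ and $\beta\le\bP(R)$, then $f\le1$ on the closed ball of radius $R$.
\end{lem}

\begin{proof}
If $f(y+z)>1$, then by convexity $\{y'\in V:f(y'+z)>1\}$ contains all of $V$ or a half-space of $V$ through $y$. Its Gaussian measure is therefore at least $\bP(|y|)$. Integrate over $z$. For the second claim take $V=\R^d$ and use continuity.
\end{proof}

\begin{lem}\label{mix}
We have $L\le\Lambda\le Cd(d+L)$. Let $\beta_t=\PP(\omega(t)N\in E)$, and let $Z_t$ be unbiased for $\beta_t$ with $\E Z_t^2\le A\max(\beta_t,e^{-L})^2$ for all $t$. If $t$ is drawn with density $g$, then $Z=Z_t\varphi(t)/g(t)$ is unbiased for $\alpha$ and $\E Z^2\le CL^{3/2}A\alpha^2$.
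\end{lem}

\begin{proof}
Since $\alpha<1/2$, the convex set $\{f\le1\}$ contains the origin. Hence $\beta_t$ is non-decreasing and $\alpha\ge\bP(|t|)\beta_t$. By Lemma \ref{half}, $\alpha\ge\bP(\rho_0)^2\ge e^{-\Lambda}$. If $\rho_0\ge2$ and $\rho=\rho_0/2$, then $f\le1$ on the $\ell_1$-ball of radius $\rho\omega(\rho)$. Thus
\[
\alpha\le\PP(N_0>\rho)+\PP(\|N\|_1>\rho)\le(1+2^d)e^{-\rho^2/(2d)},
\]
which gives the upper bound for $\Lambda$.

Unbiasedness is clear. Put $\bar\beta_t=\max(\beta_t,\alpha)$, so that $\E Z^2\le A\int\varphi^2\bar\beta_t^2/g\,dt$. The range $|t|>2\sqrt L$ contributes at most $Ce^{-2L}$ to the integral. On the remaining range $\varphi\bar\beta_t/g\le CL^{3/2}\alpha$, and $\int\varphi\bar\beta_t\,dt\le2\alpha$.
\end{proof}

The hypotheses of Theorems \ref{thFL} and \ref{thST} are unchanged when all $a_i$ are multiplied by the same positive number. In their proofs we may therefore take $W\equiv1$, regard $L$ as an arbitrary number with $2\le L\le\Lambda\le Cd(d+L)$, and prove the stated bounds with $\alpha$ replaced by
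\[
\bar\beta=\max(\beta,e^{-L}).
\]
The claims about cost follow from the bound on $\Lambda$, since both algorithms use only elementary linear algebra.

\medskip\noindent
{\sc Proof of Theorem \ref{thFL}.} Here constants may depend on $K$. Put $M=|\Pi|\le L^{C\ell}$ and $Z=Z_{FL}$. As $D_{(0,0,0,1)}=1$, the estimator is unbiased and at most $M$. Its second moment equals $\E_PZ$. Writing $\bar\beta=e^{-\lambda}$, we have to show that
\begin{equation}\label{goalFL}
\E_PZ\le L^{C\ell}e^{-2\lambda}.
\end{equation}
We may assume $\lambda\ge2$. Let $\rho^2$ be the largest integer with $\bP(\rho)\ge e^{-\lambda}$. Then $1\le\rho^2\le2\lambda\le n$ and $e^{-\rho^2/2}\le C\sqrt L\,e^{-\lambda}$. By Lemma \ref{half}, $f\le1$ on the ball of radius $\rho$; in particular $c_i\le e^{-\rho\sigma_i}$. Put
\[
\sigma=\min_i\sigma_i,\qquad T=\rho\sigma,\qquad \nu=\rho/\sigma.
\]
For $x\in E$ let $j=j(x)$ be the first index of a largest term of $f(x)$. This term exceeds $1/d$.

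Suppose first that $T<400K^2\ell$. If the constant in the hypothesis $c_j\le d^{-C}$ is large enough, then $\hat a_j\cdot x\ge(C-1)\ell/(K\sigma)\ge2\rho$. Hence $\E_PZ\le M\beta\le Mde^{-2\rho^2}$, and \eqref{goalFL} holds. From now on $T\ge400K^2\ell$, so that $\nu=\rho^2/T\le L$.

\emph{Step 1: a pathwise bound.} Let $G_r=|s_{r+1}|-s_{r+1}\cdot\hat s_r$. We claim that for $x\in E$, $h\le k$ and $|s_k|\le\rho$,
\begin{equation}\label{regret}
\log D_{(\rho,h,k,j)}\ge\frac{\rho^2}2-h\ell-\rho\sum_{r=h}^{k-1}G_r-(\rho-|s_k|)\frac\ell\sigma.
\end{equation}
Indeed, $1/p_i(x)\ge e^{-a_i\cdot x}/c_i$ because $f(x)>1$. For $r\le h$ use $1/c_i\ge e^{\rho\sigma_i}$. For $r>h$ use $p_i(\rho\hat s_{r-1})\ge c_ie^{\rho a_i\cdot\hat s_{r-1}}$. The logarithm of the two products in \eqref{Dpi} is then at least
\[
-h\ell-s_k\cdot x+\rho|s_h|+\rho\sum_{r=h}^{k-1}a_{I_{r+1}}\cdot\hat s_r
=-h\ell-s_k\cdot x+\rho|s_k|-\rho\sum_{r=h}^{k-1}G_r.
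\]
Since $|m|\le\rho$ and $\hat a_j\cdot x\ge\rho-\ell/\sigma$, the claim follows. All components appear in the denominator of $Z$, so we may choose $h$ and $k$ depending on the sample.

The choice $h=k=0$ gives $Z\le Me^{-\rho^2/2+\nu\ell}$. Put $h_0=\lceil256K^3\rceil$. If $\nu\le2Kh_0$, this proves \eqref{goalFL}, so assume $\nu>2Kh_0$. The same bound lets us discard any event of probability at most
\begin{equation}\label{discard}
2d^2(\beta+e^{-\rho^2/2})e^{-\nu\ell}.
\end{equation}

\emph{Step 2: the relevant vectors are nearly parallel.} Let $\delta_i=|\hat a_i-\hat a_j|^2$. Call $x\in E$ bad if some $i$ satisfies $\delta_i\ge16\ell/T$ and $\hat a_i\cdot x>\rho(1-\delta_i/16)$. In that case also $\hat a_j\cdot x\ge\rho(1-\delta_i/16)$. For a fixed pair $(i,j)$, the variable $(\hat a_i+\hat a_j)\cdot x/2$ has variance $1-\delta_i/4$. Also $(1-\delta/16)^2\ge(1+\delta/8)(1-\delta/4)$. So the pair contributes a probability of at most
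\[
\exp(-\rho^2/2-\rho^2\delta_i/16)\le\exp(-\rho^2/2-\nu\ell).
\]
By \eqref{discard} we discard the bad points. Fix any other $x\in E$. Then $p_i(x)\le de^{-T\delta_i/16}$ for every $i$: this is trivial if $\delta_i<16\ell/T$, and otherwise follows from $p_i(x)\le e^{a_i\cdot x-\rho\sigma_i}$. By Jensen's inequality,
\begin{equation}\label{mgf}
\sum_ip_i(x)e^{tT\delta_i/16}\le d^{2t},\qquad0\le t\le1.
\end{equation}

\emph{Step 3: choice of $h$ and $k$.} We now work conditionally on $x$. Let $\bar\delta_r$ be the average of $\delta_{I_1},\ldots,\delta_{I_r}$. By \eqref{mgf},
\[
P\bigl(\bar\delta_r>1/(2K)\bigr)\le e^{2\ell r-rT/(32K)}\le e^{-10K\ell r}.
\]
Let $h\ge h_0$ be the least integer such that $\bar\delta_r\le1/(2K)$ for all $r\in[h,n]$. Summing the last bound gives
\begin{equation}\label{hmom}
\E_Pd^{2h}\le2d^{2h_0},\qquad P(h>\nu/K)\le2e^{-\nu\ell}.
\end{equation}
We discard the event $h>\nu/K$. Then $|s_r|\le K\sigma r\le\rho$ for $r\le h$. For $h\le r\le n$, the identity $s_r\cdot\hat a_j=\sum_{q\le r}\sigma_{I_q}(1-\delta_{I_q}/2)$ yields
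\[
|s_r|\ge3\sigma r/4,\qquad|\hat s_r-\hat a_j|^2\le K\bar\delta_r.
\]
As $n\ge2\nu$, there is a first time $k+1\le n$ with $|s_{k+1}|>\rho$. It satisfies $h\le k\le2\nu$ and $0\le\rho-|s_k|\le K\sigma$.

For $h\le r<k$ we have $s_{r+1}\cdot\hat s_r\ge\sigma r/2$. The component of $s_{r+1}$ orthogonal to $\hat s_r$ has squared length at most $2K^3\sigma^2(\delta_{I_{r+1}}+\bar\delta_r)$. From $\sqrt{a^2+b^2}-a\le b^2/(2a)$ we get $G_r\le2K^3\sigma(\delta_{I_{r+1}}+\bar\delta_r)/r$. Therefore
\[
2\rho\sum_{r=h}^{k-1}G_r\le\sum_{q\le2\nu}t_q\frac{T\delta_{I_q}}{16},\qquad t_q=\frac{256K^3}{\max(q,h_0)}\le1.
\]
By independence and \eqref{mgf}, the exponential of the right side has mean at most $d^{2\sum t_q}\le L^{C\ell}$. Now \eqref{regret}, \eqref{hmom} and the Cauchy--Schwarz inequality give
\[
\E_P\bigl(Z\,\I_{\{h\le\nu/K\}}\,\big|\,x\bigr)\le L^{C\ell}e^{-\rho^2/2}.
\]
Integrating over $x$ and using $\beta\le e^{-\lambda}$ proves \eqref{goalFL}.\hfill$\Box$

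\medskip\noindent
{\sc Proof of Corollary \ref{corFL}.} Apply Theorem \ref{thFL} with $K^2$ in place of $K$. If its condition on $u$ fails, then $\alpha\ge\max_i\PP(e^{Y_i}>u)\ge\bP(C\ell)\ge e^{-C'\ell^2}$. In that case the bound $\E Z_{FL}^2\le|\Pi|\alpha$ suffices.\hfill$\Box$

\medskip
The next lemma is the core of Theorem \ref{thST}. From here on $M=d(2\Lambda+1)$, so that $D\ge1/M$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

\begin{lem}\label{core}
Let $(V,y)$ be a state with $\beta(y)\le e^{-\lambda}$, where $0\le\lambda\le\Lambda$, and let $\tau\ge6\sqrt\ell$. Let $z$ be standard Gaussian on $V^\perp$ and $\mathcal C=\{y+z\in E,\ \max_k|e_k\cdot z|\le\tau\}$. Then
\[
\E\frac{\I_{\mathcal C}}{D(z)}\le M\exp\Bigl(-2\lambda+C\bigl(1+\lambda^{2/3}+\tau\sqrt\lambda\,\log(d(\lambda+2))\bigr)\Bigr).
\]
\end{lem}

\begin{proof}
We may assume $\lambda>0$. Put
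\[
\sigma=\frac{10\log(d(\lambda+2))}{\sqrt\lambda},\qquad\eta=\tau\sigma,\qquad\ve=\eta+\lambda^{-1/3}.
\]
It suffices to prove the bound $2Me^{-2\lambda+C\ve\lambda}$. Since $D\ge1/M$, we may assume that $\ve$ is smaller than any convenient absolute constant. Then $\lambda$ is large and $\sigma^2\le\sigma\le\eta\le\ve$. Define $R$ by $\bP(R)=e^{-\lambda}$, so that $2\tau\le\sqrt\lambda\le R\le\sqrt{2\lambda}$ and $R^2/2\ge\lambda-C\sqrt\lambda$.

Let $J=\{i:|b_i|\le\sigma\}$. This set is empty or one of the $J_k$. Define $v,B,\Delta$ by \eqref{vBD} with $J$ in place of $J_k$, and put
\[
F(z)=\sum_{i\in J}w_i\bigl(e^{b_i\cdot z-|b_i|^2/2}-1\bigr).
\]
The function $F$ is convex and has mean zero. Moreover, $F(z)>\Delta$ implies $y+z\in E$.

\emph{Step 1: tails of $F$.} Suppose $F\not\equiv0$. By Lemma \ref{anti}, both $\PP(F>0)$ and $\PP(F\le0)$ are at least $c$. Since $\PP(F>\Delta)\le\bP(R)$, it follows that $\Delta>0$. Ehrhard's inequality \eqref{ehr}, applied to $\{F\le\Delta\}$ and $\{F\le0\}$, gives
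\begin{equation}\label{tail}
\PP(F>s\Delta)\le\bP(sR-C)\le\exp(-s^2\lambda+C\sqrt\lambda),\qquad0\le s\le1.
\end{equation}
Take $s$ to be a large constant divided by $R$ and use Lemma \ref{anti} again. This shows $\Var F\le C\Delta^2/\lambda$. The first two Wiener chaos components give $\Var F\ge|v|^2+\|B\|_F^2/2$. Hence
\begin{equation}\label{vB}
|v|+\|B\|_F\le C\Delta/\sqrt\lambda.
\end{equation}

\emph{Step 2: terms outside $J$ are negligible.} Let $c_i'=w_ie^{-|b_i|^2/2}$ and $i\notin J$. Lemma \ref{half}, applied to $f(y+\cdot)$, gives $f(y\pm R\hat b_i)\le1$. Averaging these two inequalities, we obtain
\[
\tfrac12c_i'e^{R|b_i|}\le1-\sum_{k\in J}c_k'\le\Delta+\tfrac12\tr B\le Cd\Delta.
\]
This also holds when $F\equiv0$, since then $B=0$, and it then shows $\Delta>0$. On $\mathcal C$ the terms outside $J$ therefore sum to at most $Cd^2\Delta e^{-R\sigma/2}\le\Delta/\lambda$. Consequently
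\begin{equation}\label{onC}
F\ge\Delta(1-1/\lambda)\quad\text{on }\mathcal C.
\end{equation}
If $F\equiv0$, then $\mathcal C$ is empty: either some $i\notin J$ exists and \eqref{onC} is impossible, or $f(y+\cdot)$ is constant and $\beta(y)=0$. So we assume $F\not\equiv0$, and hence $B\ne0$.

\emph{Step 3: Gaussian test measures.} Let $Q=\mathcal N(m,\Gamma)$ on $V^\perp$, with $I\preceq\Gamma\preceq I/\ve$. Let $H(Q)$ be its relative entropy with respect to the standard Gaussian law. We claim that, for $0\le s\le1$,
\begin{equation}\label{test}
\E_QF\ge s\Delta\quad\Longrightarrow\quad H(Q)\ge s^2\lambda-C\ve\lambda.
\end{equation}
We may assume $H(Q)\le\lambda$. The inequality $t-\log(1+t)\ge t^2/(2+2t)$, $t\ge0$, gives $H(Q)\ge|m|^2/2+\ve\|\Gamma-I\|_F^2/4$. Under $Q$, the log-likelihood ratio has mean $H(Q)$ and variance
\[
m^\top\Gamma m+\|\Gamma-I\|_F^2/2\le2\lambda/\ve.
\]
Also $b_i^\top\Gamma b_i\le1$ for $i\in J$, so $Q(F>s\Delta)\ge c$ by Lemma \ref{anti}. Chebyshev's inequality and a change of measure give
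\[
\PP(F>s\Delta)\ge\tfrac c2\exp\bigl(-H(Q)-C\sqrt{\lambda/\ve}\bigr).
\]
Since $\sqrt{\lambda/\ve}\le\ve\lambda$, comparison with \eqref{tail} proves \eqref{test}.

\emph{Step 4: choice of the twist.} Put
\[
q(z)=\tfrac12(z^\top Bz-\tr B),\qquad\psi(\theta)=-\tfrac12\bigl(\log\det(I-\theta B)+\theta\tr B\bigr).
\]
With $\Gamma=(I-\theta B)^{-1}$, the law $\mathcal N(0,\Gamma)$ has density $e^{\theta q-\psi(\theta)}$ and relative entropy $H=\theta\psi'(\theta)-\psi(\theta)$. Here $\psi'(\theta)=\tr(B(\Gamma-I))/2$. Let $\theta$ maximise the concave function $\theta\Delta-\psi(\theta)$ over
\begin{equation}\label{range}
0\le\theta\le\min\bigl(2\lambda/\Delta,\ (1-\ve)/\|B\|\bigr).
\end{equation}
Then $s=\psi'(\theta)/\Delta$ lies in $[0,1]$, and $s=1$ unless $\theta$ is the right endpoint. We claim that
\begin{equation}\label{chern}
\theta\Delta-\psi(\theta)=H+\theta\Delta(1-s)\ge\lambda-C\ve\lambda.
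\end{equation}
Let $e$ be a unit eigenvector of $B$ for its largest eigenvalue, and let $a\ge0$. Both laws $\mathcal N(\pm ae,\Gamma)$ have relative entropy $H+a^2/2$. The average of the two corresponding means of $F$ is
\[
\sum_{i\in J}w_i\bigl(\cosh(ab_i\cdot e)\,e^{b_i^\top(\Gamma-I)b_i/2}-1\bigr)\ge s\Delta+a^2\|B\|/2.
\]
If $s=1$ or $\theta=2\lambda/\Delta$, take $a=0$. Then \eqref{test} gives $H\ge s^2\lambda-C\ve\lambda$, and \eqref{chern} follows from $s^2+2(1-s)\ge1$. If $\theta=(1-\ve)/\|B\|$, choose $a$ with $a^2\|B\|/2=(1-s)\Delta$. Then \eqref{test}, for the better sign, gives $H+a^2/2\ge\lambda-C\ve\lambda$. As $\theta\Delta(1-s)=(1-\ve)a^2/2$, we again obtain \eqref{chern}.

Round $\theta$ down to a multiple of $1/\Delta$. Since $\psi$ is increasing, $\theta\Delta-\psi(\theta)$ drops by at most one. The twisted law is now a component of the proposal, so
\begin{equation}\label{Dlow}
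MD(z)\ge e^{\theta q(z)-\psi(\theta)}.
\end{equation}

\emph{Step 5: the remainder.} We have $F(z)=v\cdot z+q(z)+\sum_{i\in J}w_ir_i(b_i\cdot z)$, where
\[
r_i(t)=e^{t-|b_i|^2/2}-1-t-(t^2-|b_i|^2)/2,\qquad\E r_i(b_i\cdot z)=\E r_i'(b_i\cdot z)=0.
\]
Let $\tilde r_i$ be the $C^2$ function that equals $r_i$ on $[-\eta,\eta]$ and has constant second derivative on each side of this interval. Put $U(z)=\theta\sum_{i\in J}w_i\tilde r_i(b_i\cdot z)$. On $\mathcal C$ we have $|b_i\cdot z|\le\eta$ for $i\in J$, so there
\begin{equation}\label{split}
\theta q=\theta F-\theta v\cdot z-U.
\end{equation}
Since $|\tilde r_i''|\le C\eta$, we have $-C\eta\theta B\preceq\nabla^2U\preceq C\eta\theta B$ everywhere. Comparing diagonal entries in an eigenbasis of $\nabla^2U$, and using \eqref{vB} and \eqref{range}, gives
\[
\|\nabla^2U\|\le C\eta,\qquad\|\nabla^2U\|_F\le C\eta\sqrt\lambda.
\]
The differences $r_i-\tilde r_i$ and $r_i'-\tilde r_i'$ vanish on $[-\eta,\eta]$. Elsewhere they are bounded in absolute value by $|t|^3e^{|t|}$ and $t^2e^{|t|}$. As $\PP(|b_i\cdot z|>\eta)\le2e^{-\tau^2/2}\le2d^{-18}$, the Cauchy--Schwarz inequality yields
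\[
|\E U|+|\E\nabla U|\le\frac{C\theta}d\sum_{i\in J}w_i|b_i|^3\le\frac{C\sigma\theta\tr B}d\le C\eta\sqrt\lambda.
\]
We now apply \eqref{pis} three times. Applied with $p=2$ to the components of $\nabla U$, it gives $\E|\nabla U|\le C\eta\sqrt\lambda$. Applied with $p=2\lambda$ to the $C\eta$-Lipschitz function $|\nabla U|$, it gives $\||\nabla U|\|_{2\lambda}\le C\eta\sqrt\lambda$. Applied to $U$, it then gives $\|U\|_{2\lambda}\le C\eta\lambda$. By Markov's inequality, $U\le C\eta\lambda$ outside a set of probability $e^{-2\lambda}$.

On $\mathcal C$ we also have $\theta|v\cdot z|\le\theta\tau|v|\le C\eta\lambda$, because $\hat v$ is one of the directions. Thus \eqref{onC}, \eqref{chern}, \eqref{Dlow} and \eqref{split} give $MD\ge e^{\lambda-C\ve\lambda}$ on $\mathcal C$, outside the exceptional set. Since $\PP(\mathcal C)\le e^{-\lambda}$ and $MD\ge1$ everywhere, the lemma follows.
\end{proof}

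\noindent
{\sc Proof of Theorem \ref{thST}.} Fix a list $k=(k_1,\ldots,k_j)$. Each direction used by its moves depends only on the earlier coordinates $t_r$ and is orthogonal to the earlier directions. Hence, as long as no direction vanishes, the coordinates $t=(t_1,\ldots,t_j)$ of a standard Gaussian vector have density $\varphi_j(t)=\prod\varphi(t_r)$. Given $t$, the residual $z$ is standard Gaussian on $V^\perp$. The labels partition $\R^d$, so $Z_{ST}$ is unbiased. With $g_j(t)=\prod g(t_r)$ we also get
\begin{equation}\label{second}
\E Z_{ST}^2\le(d+1)\sum_{j=0}^d(2d)^j\sum_k\int\frac{\varphi_j(t)^2}{g_j(t)}\,\E\frac{\I_{\mathcal C}}{D(z)}\,dt.
\end{equation}
The integral is over those $t$ for which no direction vanishes and $|t_r|>\tau_{r-1}$ for all $r$. The event $\mathcal C$ is that of Lemma \ref{core} with $\tau=\tau_j$.

On the range $|t|^2>4L$ use $D\ge1/M$ and $1\le e^{-2L+|t|^2/2}$. Since
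\[
(2d)^2\int_{|s|>6\sqrt\ell}\frac{e^{s^2/2}\varphi(s)^2}{g(s)}\,ds\le24d^{-7}\le1,
\]
this range contributes at most $(d+1)^2Me^{-2L}$ to \eqref{second}.

On the range $|t|^2\le4L$ we have $\sum_{r<j}\sqrt r\le4L$. Hence
\[
j\le CL^{2/3},\qquad\tau_j\le C(L^{1/6}+\sqrt\ell),\qquad1/g_j(t)\le(CL)^j.
\]
Put $\bar\beta(y)=\max(\beta(y),e^{-L})$. Then
\[
\E\frac{\I_{\mathcal C}}{D(z)}\le(dL)^{CL^{2/3}}\bar\beta(y)^2.
\]
For $\ell\le L^{1/3}$ this is Lemma \ref{core} with $e^{-\lambda}=\bar\beta(y)$. For $\ell>L^{1/3}$ it follows from $D\ge1/M$ and $e^{2L}\le d^{2L^{2/3}}$. Since $|y|=|t|$, Lemma \ref{half} gives $\varphi_j(t)\bar\beta(y)\le(1+2\sqrt L)\bar\beta$. Moreover $\int\varphi_j(t)\bar\beta(y)\,dt\le2\bar\beta$. There are $(2d)^j$ lists of length $j$, so this range contributes at most $(dL)^{CL^{2/3}}\bar\beta^2$.\hfill$\Box$

\medskip\noindent
{\sc Proof of Theorem \ref{thLB}.} We use the following known fact. There are constants $D_0$ and $\delta\in(0,1)$ for which the following problem is NP-hard. Given a graph with $n$ vertices and degrees at most $D_0$, and an integer $h\in[\delta n,D_0n]$, decide whether the largest cut has at least $h$ edges ({\sc yes}) or at most $(1-\delta)h$ edges ({\sc no}). Under ETH this problem cannot be solved in time $\exp(O(n^{1-\ve'}))$ for any $\ve'>0$. Under Gap-ETH there is $c>0$ such that it cannot be solved in time $O(e^{cn})$. These statements follow from the linear-size gap-preserving reductions of Papadimitriou and Yannakakis (1991) (see also Alimonti and Kann (2000)), together with the PCP theorem of quasi-linear size of Dinur (2007).

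Let $n$ be large and let $r\in[n^{-1},n^{-1/4}]$ be rational. Let $\mathcal L$ be the Laplacian of the graph, so that $\|\mathcal L\|\le2D_0$ and $\zeta^\top\mathcal L\zeta$ is four times the size of the cut $\zeta\in\{\pm1\}^n$. For a small rational constant $\kappa>0$ and $\xi\in\R^n$ put
\[
q(\xi)=|\xi|^2-\kappa r^2\xi^\top\mathcal L\xi\ge\tfrac12|\xi|^2,\qquad q_0=n-4\kappa r^2h,\qquad G(\xi)=\sum_{k=1}^n\log\frac{\cosh r\xi_k}{\cosh r}.
\]

\emph{Step 1: a gap.} In the {\sc yes} case a largest cut $\xi^*$ has $G(\xi^*)=0$ and $q(\xi^*)\le q_0$. We claim that in the {\sc no} case, with $c_0=\kappa\delta^3/2$,
\begin{equation}\label{gap}
G(\xi)\ge-c_0nr^4\quad\Longrightarrow\quad q(\xi)\ge q_0+c_0nr^2.
\end{equation}
The function $H(t)=\log\cosh\sqrt t$ has $H'(t)=\sum_{k\ge1}(t+\pi^2(k-1/2)^2)^{-1}$. It is concave on $[0,\infty)$ and strongly concave on $[0,1]$, and $H'(r^2)\in[1/4,1/2]$. So it lies below its tangent at $r^2$ by at least $c_1\min((t-r^2)^2,|t-r^2|)$, for an absolute $c_1>0$. Let $\zeta$ be the sign vector of $\xi$. Taking $t=r^2\xi_k^2$ and summing gives
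\[
G(\xi)\le H'(r^2)r^2(|\xi|^2-n)-c_1r^4|\xi-\zeta|^2.
\]
The premise of \eqref{gap} thus implies $|\xi|^2\ge n+2c_1r^2|\xi-\zeta|^2-4c_0nr^2$. In the {\sc no} case we also have
\[
\xi^\top\mathcal L\xi\le4(1+\delta)(1-\delta)h+2D_0(1+1/\delta)|\xi-\zeta|^2.
\]
If $\kappa D_0(1+1/\delta)\le c_1$, these inequalities give $q(\xi)\ge q_0+4r^2(\kappa\delta^2h-c_0n)$, and \eqref{gap} follows.

\emph{Step 2: a short sum of exponentials.} Draw $\epsilon^1,\ldots,\epsilon^d$ independently and uniformly from $\{\pm1\}^n$, where $d\ge(ne^{nr})^{C_1}$. Put $S_0(\xi)=\sum_ie^{r\epsilon^i\cdot\xi}$. If $C_1$ is large, then with probability at least $0.99$
\begin{equation}\label{sub}
\Bigl|\frac{S_0(\xi)}d-\prod_k\cosh r\xi_k\Bigr|\le n^{-4}\qquad\text{for all }|\xi|\le2\sqrt n.
\end{equation}
Indeed, on this ball the summands are at most $e^{2nr}$ and are $\sqrt ne^{2nr}$-Lipschitz. So it suffices to apply Hoeffding's inequality on a net with at most $e^{Cn^2}$ points. Fix vectors satisfying \eqref{sub}. They span $\R^n$, since \eqref{sub} would fail at a vector of length $\sqrt n$ orthogonal to all of them. Let $u_0$ be a rational approximation of $d(\cosh r)^ne^{-c_0nr^4/2}$ with relative error at most $n^{-4}$. Since $nr^4\ge n^{-3}$ and the product in \eqref{sub} is at least one,
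\begin{equation}\label{sandwich}
G(\xi)\ge0\ \Longrightarrow\ S_0(\xi)>u_0\ \Longrightarrow\ G(\xi)\ge-c_0nr^4\qquad\text{for }|\xi|\le2\sqrt n.
\end{equation}
This remains true if $S_0$ is multiplied by $1+o(nr^4)$.

\emph{Step 3: part a).} Let $\gamma=\lceil\log n\rceil^2/r^2$, and let $\xi$ be Gaussian with density proportional to $e^{-\gamma q(\xi)/2}$. Take $Y_i=r\epsilon^i\cdot\xi$ and $u=u_0$. The covariance matrix is rational and computable in time polynomial in $d$. Put $p=\bP(\sqrt{\gamma q_0})$, so that $p\ge n^{-C}e^{-\gamma q_0/2}$.

The variable $\gamma q(\xi)$ is $\chi^2_n$ distributed, and $\PP(\chi_n^2\ge x)\le(ex/n)^{n/2}e^{-x/2}$ for $x\ge n$. Hence
\[
\PP\bigl(q(\xi)\ge q_0+c_0nr^2\bigr)\le p\,\exp\bigl(Cn\log n-c_0n(\log n)^2/2\bigr)=o(p).
\]
This event contains $\{|\xi|>2\sqrt n\}$. In the {\sc yes} case the convex function $G$ is non-negative on a half-space through $\xi^*$, which has probability at least $p$. By \eqref{gap} and \eqref{sandwich},
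\begin{equation}\label{decide}
\alpha\ge p/2\ \text{ in the {\sc yes} case},\qquad\alpha=o(p)\ \text{ in the {\sc no} case}.
\end{equation}
In the {\sc yes} case, therefore, $L\le\gamma n$. Run a factor-two algorithm for the time it is allowed when $L\le\gamma n$, and answer {\sc yes} exactly when it stops with an output above $p/8$. This solves the cut problem with probability at least $0.65$, which can be amplified by repetition. Now take $r=1/n$. Then $d$ can be chosen polynomial in $n$, and $\gamma n=n^3\lceil\log n\rceil^2$. Both claims of a) follow.

\emph{Step 4: part b).} Take $r=1/\lceil n^{1/4}\rceil$ and $d=\lceil\exp(C_2n^{3/4}\log n)\rceil$, with $C_2$ large. Then $nr^4\to1$ and $\Var(r\epsilon^i\cdot\xi)\le2nr^2/\gamma\to0$. Put $Y_i=r\epsilon^i\cdot\xi+\eta_i$, where the $\eta_i$ are centred Gaussian variables, independent of each other and of $\xi$, chosen so that $\Var Y_i=1$. Then $\Sigma\succeq I/2$ and $\E e^{\eta_i}=\sqrt e+o(1)$ uniformly in $i$.

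Condition on $\xi$ with $|\xi|\le2\sqrt n$. Except with probability $de^{-2\gamma n}$, all $\eta_i$ are at most $2\sqrt{\gamma n}$. Truncating them at this level changes the means of the $e^{Y_i}$ by factors $1+o(1)$ and bounds each summand by $\exp(Cn^{3/4}\log n)$, with $C$ independent of $C_2$. By Hoeffding's inequality, $S=(\sqrt e+o(1))S_0(\xi)$ except with probability $e^{-\gamma n}=o(p)$. So \eqref{decide} holds for a rational $u=(\sqrt e+o(1))u_0$. The time for constructing this instance, and the running time in b) with $L\le\gamma n$, are both $\exp(O(n^{1-\ve/2}))$. This contradicts ETH.

\emph{Step 5: part c).} Take $r=1/n$, $d$ polynomial in $n$, and $q_1=q_0+c_0nr^2/2$. Let $\xi'$ have density proportional to $e^{-q/2}$, and put $\xi=\xi'\sqrt{q_1/q(\xi')}$. Then $Y_i=r\epsilon^i\cdot\xi$ has the form required in c), with rational $\Sigma$ of rank $n$. Take $u=u_0$. Since $q(\xi)=q_1$, \eqref{gap} and \eqref{sandwich} give $\alpha=0$ in the {\sc no} case.

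In the {\sc yes} case fix a small constant $\vartheta>0$. The event $\max_k|\xi_k'-\xi_k^*|\le\vartheta$ has probability at least $e^{-C_3n}$, where $C_3$ depends on $\vartheta$. On this event $\xi_k=\xi_k^*+O(\vartheta)$ for all $k$. Hence $\xi^\top\mathcal L\xi\ge4h-C\vartheta n$, and
\[
|\xi|^2=q_1+\kappa r^2\xi^\top\mathcal L\xi\ge n+c_0nr^2/4.
\]
Taylor's formula for $H$ now gives $G(\xi)\ge c_0nr^4/16-C\vartheta^2nr^4\ge0$. Thus $\alpha\ge e^{-C_3n}$. An algorithm as in c), stopped as in Step 3, would solve the cut problem in time $e^{cC_3n+o(n)}$. For small $c$ this contradicts Gap-ETH.\hfill$\Box$

\appendix
\section{Appendix}

Let $z$ be a standard Gaussian vector and $\Phi=1-\bP$. Ehrhard (1983) proved that, for non-empty convex sets $A,B$ and $0<s<1$,
\begin{equation}\label{ehr}
\Phi^{-1}\bigl(\PP(z\in sA+(1-s)B)\bigr)\ge s\,\Phi^{-1}\bigl(\PP(z\in A)\bigr)+(1-s)\,\Phi^{-1}\bigl(\PP(z\in B)\bigr).
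\end{equation}
The Maurey--Pisier inequality (Pisier (1986)) implies that, for integrable locally Lipschitz $U$ and $p\ge2$,
\begin{equation}\label{pis}
\|U(z)-\E U(z)\|_p\le C\sqrt p\,\bigl\||\nabla U(z)|\bigr\|_p.
\end{equation}

\begin{lem}\label{anti}
There is an absolute constant $c>0$ with the following property. Let $(G_i)$ be a Gaussian vector with $\Var G_i\le1$, let $w_i\ge0$, and suppose that $F=\sum_iw_ie^{G_i}$ is not constant. Then $X=(F-\E F)/\sqrt{\Var F}$ satisfies $\PP(X\ge c)\ge c$ and $\PP(X\le-c)\ge c$.
\end{lem}

\begin{proof}
Put $\tilde w_i=w_i\E e^{G_i}$ and $\rho_{ij}=\operatorname{Cov}(G_i,G_j)\in[-1,1]$. The component $F_k$ of $F$ in the $k$th Wiener chaos satisfies $\E F_k^2=\sum_{i,j}\tilde w_i\tilde w_j\rho_{ij}^k/k!$. For $k\ge2$ this is at most $2\E F_2^2/k!$. Hypercontractivity (Janson (1997), Theorem 5.10) gives $\|F_k\|_4\le3^{k/2}\|F_k\|_2$. Summing over $k\ge1$, we obtain $\E X^4\le C$. By H\"older's inequality, $\E X_+=\E X_-=\E|X|/2\ge1/(2\sqrt C)$. The Paley--Zygmund inequality for $X_+$ and $X_-$ completes the proof.
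\end{proof}

\end{document}
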